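# Optimal Contraction Inequalities for Interactive Local Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Jordan and Wainwright based the minimax theory of local privacy on three divergence inequalities. We strengthen all three, for protocols in which users may speak any number of times. For two hypotheses, we find the exact largest Kullback–Leibler divergence of the transcript at each privacy level, sample size and total variation distance. For many hypotheses, we reduce the constant from order $e^{2\alpha}$ to the optimal order $e^\alpha$. We also determine the factor by which their conjectured interactive Fano inequality fails: for $\alpha\le1$ it is of order $1+\min\{\log|\mathcal V|,n\alpha^2\}$. As an application, we find the minimax risk of mean estimation, up to universal constants, on every domain invariant under permutations and sign changes, for all $n$, $d$ and $\alpha\le1$. This closes a polynomial gap for $\ell_p$ balls and reveals a phase transition at $p=4/3$.

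## 1 Introduction

Under local differential privacy, each of $n$ users randomizes a datum before the statistician sees it. Lower bounds in this model come from measuring how much the randomization contracts divergences. The main inequality of Duchi, Jordan and Wainwright [DJW, Theorem 1] says that an $\alpha$-private channel $K$ satisfies

$$D(KP\|KP')+D(KP'\|KP)\le\min\{4,e^{2\alpha}\}(e^\alpha-1)^2\,\|P-P'\|_{\rm TV}^2. \tag{1}$$

For an index $V$ uniform on a finite set $\mathcal V$, data drawn from $P_V$, and the transcript $Z$ of a non-interactive mechanism, they also prove

$$I(V;Z)\le n(e^\alpha-1)^2\sup_{\|\gamma\|_\infty\le1}\operatorname{Var}\Big(\int\gamma\,dP_V\Big). \tag{2}$$

They conjecture that (2) survives interaction [DJW, Section 4.1]. A third inequality, of Assouad type, is stated for sequentially interactive mechanisms.

Later work has revisited each of these results. Asoodeh and Zhang [AZ] reduced the constant in (1) to order $e^\alpha$. Joseph et al. [JMNR], Duchi and Rogers [DR], and Acharya et al. [ACST1] proved lower bounds for fully interactive protocols. Acharya et al. [ACLST] found a gap in the proof of the third inequality. The failure of the conjecture is implicit in known separations between interactive and non-interactive protocols [KLNRS, ACST2]. These results leave open the optimal form of (1), and the form of (2) that holds under interaction.

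### 1.1 Our contributions

All of our lower bounds apply to fully interactive protocols. Section 3 replaces (1) by an exact bound. Section 4 improves the constant in (2) and gives its interactive form, with matching examples. Section 5 disproves the third inequality as stated and proves a replacement. The replacement yields the minimax rate of mean estimation on an arbitrary symmetric domain. Proofs of the theorems are in the appendices.

**Notation:** We write $D$ for the KL divergence, $D^{\rm sym}$ for the sum of its two directions, and $H^2(M,M')=\int(\sqrt{dM}-\sqrt{dM'})^2$. Recall that $H^2\le D$. We write $P\gamma=\int\gamma\,dP$, and $\sup_\gamma$ always ranges over measurable $\gamma$ with $\|\gamma\|_\infty\le1$. The symbols $\lesssim$ and $\asymp$ hide universal constants. Throughout, $\alpha>0$ and

$$\beta=e^\alpha,\qquad \tau=\frac{\beta-1}{\beta+1},$$

$$\kappa_\alpha=(\beta-1)^2\max\Big\{\frac1\beta,\frac2{\beta+2}\Big\},\qquad c_\alpha=\min\Big\{\frac{(\beta-1)^2}4,\ \frac\pi2(\sqrt\beta-1)^2\Big\}.$$

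## 2 Background and problem formulation

### 2.1 Fully interactive local privacy

In a fully interactive protocol, users write randomized messages on a public board. The board determines who speaks next, and the whole transcript must be $\alpha$-differentially private in each user's datum.

The probability of a transcript is a product of message probabilities. Grouping these by speaker gives one factor per user. Privacy says that each factor varies by a ratio of at most $\beta$ as that user's datum changes. Dividing each factor by its infimum leads to the following definition.

**Definition 1.** A kernel $Q$ from $\mathcal X^n$ to $\mathcal Z$ is an *$\alpha$-private mechanism* if

$$Q(dz\mid x_1,\dots,x_n)=\prod_{i=1}^nq_i(z,x_i)\,\mu(dz)$$

for a measure $\mu$ and jointly measurable functions $q_i:\mathcal Z\times\mathcal X\to[1,\beta]$. When $n=1$ we call it an *$\alpha$-private channel*.

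Public randomness is part of $z$. For continuous messages we assume, as [DJW] do, that densities exist and satisfy the privacy constraint pointwise. Their sequentially interactive mechanisms are those in which each user speaks once.

### 2.2 Private minimax risks

Fix a class $\mathcal P$, a parameter $\theta(P)$, a semimetric $\operatorname{dist}$, and a nondecreasing $\Phi:\mathbb R_+\to\mathbb R_+$. The private minimax risk is

$$\mathfrak M_n=\inf_{Q,\hat\theta}\ \sup_{P\in\mathcal P}\ \mathbb E\,\Phi\big(\operatorname{dist}(\hat\theta(Z),\theta(P))\big).$$

Here the data are i.i.d. from $P$, and $Q$ ranges over Definition 1. We write $M_v$ for the law of $Z$ when the data are i.i.d. from $P_v$.

### 2.3 Reduction to a single user

**Lemma 1.** *Let $Q$ be $\alpha$-private, and let $M$ be the law of $Z$ under $P_1\otimes\dots\otimes P_n$. There are $\alpha$-private channels $K_1,\dots,K_n$, depending only on $Q$ and the $P_i$, with the following property. For every $P_1'\otimes\dots\otimes P_n'$, with transcript law $M'$,*

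$$D(M\|M')=\sum_{i=1}^nD(K_iP_i\|K_iP_i').$$

*Proof.* Write $Pq_i(z)=\int q_i(z,x)P(dx)$ and set

$$K_i(dz\mid x)=q_i(z,x)\prod_{l\ne i}P_lq_l(z)\,\mu(dz).$$

This is the law of $Z$ given $X_i=x$. It is an $\alpha$-private channel, and $K_iP_i=M$. Moreover,

$$\log\frac{dM}{dM'}=\sum_i\log\frac{P_iq_i}{P_i'q_i}=\sum_i\log\frac{d(K_iP_i)}{d(K_iP_i')}.$$

Integrate against $M$. ∎

The device of simulating all users but one comes from communication complexity. It is used in [BGMNW, JMNR] together with a Hellinger inequality that loses a constant. We rely on two features of the KL version: it is an identity, and the channels do not depend on the alternative.

## 3 Pairwise divergences: Le Cam's method

### 3.1 An interactive version of Le Cam's bound

**Proposition 1.** *If $P,P'\in\mathcal P$ have parameters at distance at least $2\delta$, then*

$$\mathfrak M_n\ge\frac{\Phi(\delta)}2\Big(1-\frac12\sqrt{n\kappa_\alpha}\,\|P-P'\|_{\rm TV}\Big).$$

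This follows from Le Cam's lemma, Pinsker's inequality and the next theorem.

### 3.2 Exact bounds on pairwise divergences

For $t\in[0,1]$, put $u=t(\beta-1)$ and define probability vectors

$$B_1=\frac{(1+u,\ \beta-u)}{\beta+1},\qquad B_2=\frac{(1,\ \beta)}{\beta+1},$$

$$T_1=\frac{(1+u,\ 1,\ \beta-u)}{\beta+2},\qquad T_2=\frac{(1,\ 1+u,\ \beta-u)}{\beta+2}.$$

The first pair is the output of binary randomized response on $(t,1-t)$ and $(0,1)$. The second is the output of ternary randomized response on $(t,0,1-t)$ and $(0,t,1-t)$. Let

$$F_\alpha(t)=\max\Big\{\frac{(1+u)\log(1+u)+(\beta-u)\log(1-u/\beta)}{\beta+1},\ \frac{u\log(1+u)}{\beta+2}\Big\},$$

which is the larger of $D(B_1\|B_2)$ and $D(T_1\|T_2)$.

**Theorem 1.** *(a) Let $f$ be convex with $f(1)=0$. The maximum of the $f$-divergence $D_f(KP\|KP')$, over $\alpha$-private channels and pairs with $\|P-P'\|_{\rm TV}=t$, equals*

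$$\max\{D_f(B_1\|B_2),\ D_f(B_2\|B_1),\ D_f(T_1\|T_2)\}.$$

*(b) Let $M,M'$ be the transcript laws of an $\alpha$-private mechanism under $\bigotimes_iP_i$ and $\bigotimes_iP_i'$. Put $t_i=\|P_i-P_i'\|_{\rm TV}$. Then*

$$D(M\|M')\le\sum_{i=1}^nF_\alpha(t_i)\le\frac{\kappa_\alpha}2\sum_{i=1}^nt_i^2.$$

*The first bound is attained for every $\alpha,t_1,\dots,t_n$. For every $\alpha$, the best possible constant in (1) is $\kappa_\alpha$.*

**Remarks:** For sequential mechanisms, [DJW, Corollary 3] has $4(\beta-1)^2$ in place of $\kappa_\alpha/2$. The bound of [AZ] has $4(\beta-1)^2/\beta$, which is between four and eight times the optimum. The extremal mechanism for small $t$ changes from binary to ternary at $\alpha=\log2$.

Bounds on $f$-divergences that are linear in $t$ appear in [ZA, NGH]. Our proof of (a) uses the staircase channels of [KOV]. After the reduction to three inputs, one could instead use the structure theorem of [GNCI] for a fixed pair of distributions.

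## 4 Mutual information: Fano's method

Let $\{P_v\}_{v\in\mathcal V}$ be a finite family, let $V$ be uniform on $\mathcal V$, and put

$$\Lambda=\sup_\gamma\operatorname{Var}(P_V\gamma).$$

### 4.1 An interactive version of Fano's bound

**Proposition 2.** *If the parameters of the $P_v\in\mathcal P$ are pairwise at distance at least $2\delta$, then*

$$\mathfrak M_n\ge\Phi(\delta)\Big(1-\frac{nc_\alpha\Lambda\,(3+\min\{\log|\mathcal V|,n\alpha^2\})+\log2}{\log|\mathcal V|}\Big).$$

This is Fano's inequality combined with Theorem 3 below. That theorem rests on a bound for divergences from a fixed reference.

### 4.2 Variational bounds on divergences from a reference

For a distribution $P_0$ and weights $w_v\ge0$, let

$$\Lambda_w=\sup_\gamma\sum_vw_v(P_v\gamma-P_0\gamma)^2.$$

**Theorem 2.** *Every $\alpha$-private mechanism satisfies*

$$\sum_vw_vD(M_0\|M_v)\le\frac{nc_\alpha}2\Lambda_w.$$

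*For non-interactive mechanisms the same bound holds for $\sum_vw_vD(M_v\|M_0)$. The constant $c_\alpha$ is within a factor $\min\{\pi,e^\alpha\}$ of the best possible.*

**Remarks:** Taking $n=1$ and adding the two directions gives [DJW, Theorem 2] with $(\beta-1)^2$ replaced by $c_\alpha$. Dependence of order $e^\alpha$ was known under conditions on the score or on the perturbations [BCO, ACST1]. The little Grothendieck inequality removes the need for such conditions.

As an example, consider testing whether a distribution on $2k$ points is uniform or is $\varepsilon$-far from uniform in total variation, where $\varepsilon\le1/2$. For $v\in\{\pm1\}^k$, give the $j$th pair of points masses $(1\pm2\varepsilon v_j)/(2k)$. Uniform weights give $\Lambda_w\le4\varepsilon^2/k$. A test with both errors at most $1/3$ forces $D(M_0\|M_v)\ge2/9$ for all $v$, so

$$n\ge\frac{k}{9c_\alpha\varepsilon^2}.$$

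Thus the sequential lower bound of [AJM, BB] holds under full interaction.

### 4.3 Sharp bounds on interactive mutual information

**Theorem 3.** *(a) Every $\alpha$-private mechanism satisfies*

$$I(V;Z)\le nc_\alpha\Lambda\,\big(3+\min\{\log|\mathcal V|,\ n\alpha^2\}\big).$$

*(b) There are universal $c,C>0$ with the following property. Let $m\ge2$, and suppose that $\alpha\le1$ or $n\ge Ce^\alpha\log m$. Then some family with $|\mathcal V|\le m$ and $\Lambda>0$, and some sequentially interactive mechanism, satisfy*

$$I(V;Z)\ge c\,nc_\alpha\Lambda\,\big(3+\min\{\log m,\ n\alpha^2\}\big).$$

**Remarks:** The conjecture of [DJW] is therefore false at every privacy level. For $\alpha\le1$, it holds up to constants precisely when the number of hypotheses or the effective sample size $n\alpha^2$ stays bounded.

A loss of order $\log|\mathcal V|$ can already be read from the interactive sparse-mean protocols of [ACST1, ACST2], at much larger sample sizes. The new points are that no family loses more, even under full interaction, and that the dependence on $n$ is also tight.

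## 5 Product priors: Assouad's method

### 5.1 An interactive version of Assouad's bound

Let $V$ be uniform on $\{\pm1\}^d$. Let $P_{\pm j}$ and $M_{\pm j}$ be the averages of $P_v$ and $M_v$ over $\{v:v_j=\pm1\}$. Theorem 3 of [DJW] asserts that

$$\sum_jD^{\rm sym}(M_{+j},M_{-j})\le2n(\beta-1)^2\sup_\gamma\sum_j(P_{+j}\gamma-P_{-j}\gamma)^2. \tag{3}$$

Its proof uses an independence claim that fails [ACLST]. In fact (3) itself is false. Take $d=3$ and $n=2$, and let $P_v$ be the law on $\{\pm1\}$ with mean $\mathbf 1\{v_1=1\}v_2v_3$. Every $P_{\pm j}$ is uniform, so the right side vanishes. Under randomized response, however, $\mathbb E[Z_1Z_2]$ equals $\tau^2$ under $M_{+1}$ and $0$ under $M_{-1}$.

The repair is to compare neighboring vertices. Write $v^{\oplus j}$ for $v$ with coordinate $j$ flipped, and set

$$\Gamma=\mathbb E\sup_\gamma\sum_j(P_V\gamma-P_{V^{\oplus j}}\gamma)^2.$$

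**Proposition 3.** *Suppose the $P_v$ lie in $\mathcal P$, and some map $\hat v$ satisfies $\Phi(\operatorname{dist}(\theta,\theta(P_v)))\ge2\delta\sum_j\mathbf 1\{\hat v_j(\theta)\ne v_j\}$ for all $\theta$ and $v$. Then*

$$\mathfrak M_n\ge d\delta\Big(1-\sqrt{\frac{nc_\alpha\Gamma}{4d}}\Big).$$

This follows from Assouad's lemma, the inequalities of Pinsker and Cauchy–Schwarz, and Theorem 5(b) below.

### 5.2 An application: mean estimation on symmetric domains

Let $\mathcal P$ consist of all distributions on a compact set $\mathcal X\subset\mathbb R^d$, and estimate the mean in squared Euclidean loss. Call $\mathcal X$ *symmetric* if it is invariant under permutations and sign changes of the coordinates. Put $N=n\alpha^2$. For $s>0$ define

$$L(s)=\log\Big(e+\frac{sd^2}N\Big),\qquad h(s)=\sqrt{\frac{L(s)}{sN}},\qquad \rho(s)=\min\Big\{1,\frac dN,h(s)\Big\},$$

and let $\rho(0)=\rho_0=\min\{1,d/N\}$. Finally, set

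$$\Psi(x)=\min\Big\{\sum_{k=1}^dx_k^2\,\rho(s_k)\ :\ s_k\ge0,\ \sum_ks_k\le1\Big\}.$$

One may read $s_k$ as the share of the privacy budget that a user holding $x$ spends on coordinate $k$.

**Theorem 4.** *For every symmetric $\mathcal X$, all $n,d\ge1$ and all $\alpha\in(0,1]$,*

$$\mathfrak M_n\asymp\sup_{x\in\mathcal X}\Psi(x).$$

*The upper bound is attained by a non-interactive mechanism.*

In particular, interaction never improves the rate on a symmetric domain. The rate is also determined by the signed permutations of a single worst vector.

**Corollary 1.** *For the unit $\ell_p$ ball with $1\le p\le2$ and $\alpha\in(0,1]$,*

$$\mathfrak M_n\asymp\max_{1/d\le s\le1}s^{2/p-1}\rho(s).$$

*If $p\le4/3$, this equals*

$$\min\Big\{1,\ \frac dN,\ \sqrt{\frac{\log(e+d^2/N)}N}\Big\}.$$

*If $p>4/3$, then up to constants depending on $p$ it equals*

$$\begin{cases}d/N,&d\le\sqrt N,\\[2pt] d^{\,3-4/p}N^{2/p-2},&\sqrt N\le d\le N,\\[2pt] \min\{1,\log(ed/N)/N\}^{2/p-1},&d\ge N.\end{cases}$$

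**Remarks:** The $\ell_{4/3}$ ball is thus no harder than the $\ell_1$ ball. Corollary 1 closes the gap in [DJW, Corollary 4], where both bounds can be polynomially loose. For $p=3/2$ and $d=N^{3/4}$, their bounds are $N^{-1/2}$ and $N^{-1/4}$, while the true rate is $N^{-5/12}$.

The case $p=2$ is in [DJW], and $p=1$ was known up to a logarithm [Ba, ACLST]. For general domains, Błasiok et al. [BBNS] give bounds that match when the normalized error is constant. Edmonds, Nikolov and Ullman [ENU] treat the high-accuracy regime. Theorem 4 requires symmetry, but covers every accuracy. Our estimator shares the multiscale idea of [BBNS]. It combines a Gaussian version of the half-space mechanism of [DJW] with soft thresholding [DJ].

### 5.3 Variational bounds for product priors

Let $V=(V_1,\dots,V_d)$ have independent coordinates, each taking finitely many values. Let $V^{(j)}$ be $V$ with coordinate $j$ independently resampled.

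**Theorem 5.** *Let the mechanism be $\alpha$-private.*

*(a) For all weights $w_j\ge0$,*

$$\sum_jw_jI(V_j;Z\mid V_{-j})\le\frac{nc_\alpha}2\,\mathbb E\sup_\gamma\sum_jw_j\,\mathbb E\big[(P_V\gamma-P_{V^{(j)}}\gamma)^2\mid V\big].$$

*(b) If $V$ is uniform on $\{\pm1\}^d$, then $\sum_jD^{\rm sym}(M_{+j},M_{-j})\le nc_\alpha\Gamma$.*

**Remarks:** By independence,

$$I(V_j;Z)\le I(V_j;Z\mid V_{-j})\qquad\text{and}\qquad I(V;Z)\le\sum_jI(V_j;Z\mid V_{-j}).$$

Suppose that $P_v$ is affine in $v\in\{\pm1\}^d$, as in the density construction of [DJW]. Then (b) proves (3) with a constant at least eight times smaller. Part (a) gives $I(V;Z)\le nc_\alpha\Lambda$, so the conjecture is true for these families.

## 6 Conclusions

The pairwise inequality of [DJW] has an exact form, and their mutual information bound has an order-optimal interactive form. Both hold for unrestricted interaction.

Several questions remain open. We determine $c_\alpha$ only up to a factor of $\pi$. For $\alpha>1$, we show that Theorem 3(a) is tight only when $n\gtrsim e^\alpha\log|\mathcal V|$. Theorem 4 does not cover large $\alpha$ or domains without symmetry.

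## A Proof of Theorem 1

**Reduction to three inputs:** Write $P=tA_1+(1-t)A_3$ and $P'=tA_2+(1-t)A_3$ for probability measures $A_y$. Precomposing $K$ with $y\mapsto A_y$ gives an $\alpha$-private channel on $\{1,2,3\}$. We may therefore take $P=(t,0,1-t)$ and $P'=(0,t,1-t)$, with $t>0$.

Write the channel density as $1+(\beta-1)g_z(y)$, where $g_z(y)\in[0,1]$. For $\omega\in[0,1]$, let $S(z,\omega)=\{y:g_z(y)>\omega\}$. Consider the channel with density $1+(\beta-1)\mathbf 1\{y\in S(z,\omega)\}$ with respect to $\mu\otimes d\omega$. Its $z$-marginal is $K$, so by data processing its divergence is at least as large.

Let $w_S$ be the measure of $\{S(z,\omega)=S\}$. The divergence of the new channel is a linear function of $w$. The constraints on $w\ge0$ are

$$\sum_Sw_S\big(1+(\beta-1)\mathbf 1\{y\in S\}\big)=1,\qquad y=1,2,3.$$

**The extremal channels:** The constraints force $w_{\{y\}}-w_{\{y\}^c}$ to be the same for all $y$. Subtract $\min\{w_{\{y\}},w_{\{y\}^c}\}$ from both members of each complementary pair. What remains on the proper nonempty sets is equal weight on the three singletons, or equal weight on the three pairs.

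Hence $w$ is a convex combination of channels, each giving equal weight to the sets in one of the following collections:

- $\{\varnothing\}$, $\{\{1,2,3\}\}$ or $\{\{3\},\{1,2\}\}$, with divergence zero;
- $\{\{1\},\{2,3\}\}$ or $\{\{2\},\{1,3\}\}$, with outputs $(B_1,B_2)$ or $(B_2,B_1)$;
- the three singletons, with outputs $(T_1,T_2)$;
- the three pairs, with outputs $(\beta-u,\beta,1+u)/(2\beta+1)$ and $(\beta,\beta-u,1+u)/(2\beta+1)$.

The last option is never better than the one before it. Indeed, $r\mapsto f(r)+rf(1/r)$ is convex, nonnegative and zero at $1$. So

$$G(r)=\frac{f(r)+rf(1/r)}{r-1}$$

is nonnegative and nondecreasing for $r>1$. The two divergences are

$$\frac u{\beta+2}\,G(1+u)\qquad\text{and}\qquad\frac u{2\beta+1}\,G\Big(\frac\beta{\beta-u}\Big).$$

Since $u\le\beta-1$, we have $\beta/(\beta-u)\le1+u$. This proves (a).

**The KL divergence:** Let $p=1/(\beta+1)$ and $p'=(1+u)/(\beta+1)\in[p,1-p]$. Then

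$$D(B_1\|B_2)=\int_p^{p'}\frac{p'-y}{y(1-y)}\,dy,\qquad D(B_2\|B_1)=\int_p^{p'}\frac{y-p}{y(1-y)}\,dy.$$

The midpoint of $[p,p']$ is at most $1/2$. Pairing $y$ with $p+p'-y$ shows that the first integral is at least the second. Thus the maximum in (a) is $F_\alpha(t)$. Lemma 1 now gives the first bound in (b), and independent use of the extremal channels attains it.

On $[p,p']$ we have $y(1-y)\ge\beta/(\beta+1)^2$, so $D(B_1\|B_2)\le u^2/(2\beta)$. Also $D(T_1\|T_2)\le u^2/(\beta+2)$. Hence $F_\alpha(t)\le\kappa_\alpha t^2/2$. As $t\to0$, both estimates are asymptotic equalities, for either order of the arguments. So $\kappa_\alpha$ is the best constant in (1). ∎

## B Proofs of Theorems 2 and 5

Write $\varphi_v(\gamma)=P_v\gamma-P_0\gamma$, and note that $\varphi_v$ vanishes on constants. The next lemma is a form of the little Grothendieck inequality [Pi]. We include its standard proof.

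**Lemma 2.** *Let $\nu$ be a probability measure. Let $f_z(x)$ be bounded and jointly measurable, with $\int f_z(x)^2\nu(dz)\le\sigma^2$ for all $x$. Then*

$$\sum_vw_v\int\varphi_v(f_z)^2\,\nu(dz)\le\frac\pi2\sigma^2\Lambda_w.$$

*Proof.* Let $e_1,\dots,e_k$ be an orthonormal basis for the span of the functions $z\mapsto\varphi_v(f_z)$ in $L^2(\nu)$. Put $u_l(x)=\int f_z(x)e_l(z)\nu(dz)$. Then $\|u(x)\|_2\le\sigma$ and

$$\int\varphi_v(f_z)^2\,d\nu=\sum_l\varphi_v(u_l)^2.$$

For a standard Gaussian vector $G$, define $\gamma_G(x)=\|u(x)\|_2\operatorname{sign}\langle G,u(x)\rangle$. Then $\mathbb E[G_l\gamma_G]=\sqrt{2/\pi}\,u_l$. Bessel's inequality gives

$$\frac2\pi\sum_l\varphi_v(u_l)^2\le\mathbb E\,\varphi_v(\gamma_G)^2.$$

Sum with weights $w_v$ and use $\|\gamma_G\|_\infty\le\sigma$. ∎

### B.1 Proof of Theorem 2

First let $n=1$, with channel density $1+(\beta-1)g_z(x)$ and $g_z(x)\in[0,1]$. Put $a=\mu(\mathcal Z)$ and $\nu=\mu/a$. Normalization shows that $\eta=\int g_z(x)\nu(dz)$ does not depend on $x$, and that

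$$a=\frac1{1-\eta+\beta\eta}\le1.$$

The output densities $m_v$ and $m_0$ are at least $1$. The second derivative of $y\log y$ is at most $1$ on $[1,\infty)$. By Taylor's theorem, both $D(M_0\|M_v)$ and $D(M_v\|M_0)$ are at most

$$\frac12\int(m_v-m_0)^2\,d\mu=\frac{a(\beta-1)^2}2\int\varphi_v(g_z)^2\,d\nu.$$

We bound the weighted sum of the right side in two ways. Since $\varphi_v(g_z)=\frac12\varphi_v(2g_z-1)$, it is at most $(\beta-1)^2\Lambda_w/8$. Alternatively, apply Lemma 2 to $f_z=g_z-\eta$, with $\sigma^2=\eta(1-\eta)$. The identity

$$1-\eta+\beta\eta-(1+\sqrt\beta)^2\eta(1-\eta)=(1-\eta-\sqrt\beta\,\eta)^2$$

shows that $a\eta(1-\eta)\le(1+\sqrt\beta)^{-2}$. So the sum is also at most $\frac\pi4(\sqrt\beta-1)^2\Lambda_w$. Together these prove both directions for $n=1$.

For general $n$, apply Lemma 1 with every $P_i=P_0$. The channels $K_i$ do not depend on $v$, so the single-user bound applies to each of them. For non-interactive mechanisms the transcript laws are products, and the reverse divergence is additive as well.

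Finally, a single alternative of weight one at distance $t$ has $\Lambda_w=4t^2$. By Theorem 1, any valid constant is at least $\kappa_\alpha/4$. We have

$$\frac{4c_\alpha}{\kappa_\alpha}\le\min\Big\{\beta,\ \frac{\pi(\beta+2)}{(\sqrt\beta+1)^2}\Big\}\le\min\{\beta,\pi\}.\qquad∎$$

### B.2 Proof of Theorem 5

Convexity of $D$ gives

$$I(V_j;Z\mid V_{-j})\le\mathbb E\,D(M_V\|M_{V^{(j)}})$$

and, on the hypercube,

$$D^{\rm sym}(M_{+j},M_{-j})\le2\,\mathbb E\,D(M_V\|M_{V^{\oplus j}}).$$

Condition on $V=v$ and apply Theorem 2 with reference $P_v$. For (a), give the alternative in which $v_j$ is replaced by $y$ the weight $w_j\mathbb P(V_j=y)$. For (b), give each $v^{\oplus j}$ weight one. Then average over $v$. ∎

## C Proof of Theorem 3

### C.1 Upper bound

Let $P_0=\mathbb EP_V$ and $\bar M=\mathbb EM_V$. Let $m_v=\prod_iP_vq_i$ denote the density of $M_v$. Theorem 2 gives

$$\Delta:=\mathbb E\,D(M_0\|M_V)\le\frac{nc_\alpha\Lambda}2.$$

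We use the inequality $D(M\|M')\le(2+\log\|dM/dM'\|_\infty)H^2(M,M')$ of [BM]. Here $dM_v/d\bar M\le\min\{|\mathcal V|,\beta^n\}$. For an independent copy $V'$ of $V$, convexity gives

$$\mathbb EH^2(M_V,\bar M)\le\mathbb EH^2(M_V,M_{V'})=2\int\operatorname{Var}(\sqrt{m_V})\,d\mu\le2\,\mathbb EH^2(M_V,M_0)\le2\Delta.$$

Therefore

$$I(V;Z)\le2\Delta\,(2+\min\{\log|\mathcal V|,n\alpha\}).$$

This proves (a) for $\alpha\ge1$. For $\alpha\le1$, it remains to show $I(V;Z)\le2\Delta(3+n\alpha^2)$.

Fix $v$. Put $\ell_i=\log(P_vq_i/P_0q_i)\in[-\alpha,\alpha]$ and $S=\sum_i\ell_i^2\le n\alpha^2$. Both $e^{\ell_i}M_0$ and $e^{-\ell_i}M_v$ are transcript laws under product inputs, so both have mass one. For $|y|\le1$ we have $y^2/3\le e^y-1-y\le y^2$. It follows that

$$D(M_0\|M_v)=\sum_iM_0(e^{\ell_i}-1-\ell_i)\ge\tfrac13M_0S,$$

$$D(M_v\|M_0)=\sum_iM_v(e^{-\ell_i}-1+\ell_i)\le M_vS.$$

Since $m_v\le2m_0+2(\sqrt{m_v}-\sqrt{m_0})^2$,

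$$D(M_v\|M_0)\le2M_0S+2n\alpha^2H^2(M_v,M_0)\le(6+2n\alpha^2)\,D(M_0\|M_v).$$

Average over $v$ and use $I(V;Z)\le\mathbb ED(M_V\|M_0)$. ∎

### C.2 Lower bound

Let $b_0=\lceil128\beta/\tau^2\rceil$. Then $b_0\lesssim\alpha^{-2}$ for $\alpha\le1$, and $b_0\lesssim\beta$ for $\alpha>1$.

If $n<5b_0$ and $C$ is large enough, then $\alpha\le1$ and $n\alpha^2\lesssim1$. In that case, use randomized response on two laws on $\{\pm1\}$ with means $\pm t$. Here $\Lambda=t^2$, and $I(V;Z)\sim n\tau^2t^2/2$ as $t\to0$. This suffices, because $\tau^2\gtrsim c_\alpha$ for $\alpha\le 1$.

Otherwise, let $k\ge1$ be the largest integer with $k2^k\le m$ and $5kb_0\le n$. Under either hypothesis of (b),

$$k\gtrsim3+\min\{\log m,n\alpha^2\}.$$

Set $b=\lfloor n/(5k)\rfloor\ge b_0$ and $\delta^2=128/(\beta\tau^2b)$, so that $\delta\le1/\beta$. We construct a family with $nc_\alpha\Lambda\lesssim1$ and a mechanism with $I(V;Z)\gtrsim k$.

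**Constructing the family:** Let $V=(J,W)$ be uniform on $\{1,\dots,k\}\times\{0,1\}^k$. With probability $1-\delta$, a datum is a null symbol. Otherwise it is a binary matrix with $k$ rows and columns $0,\dots,k$. Row $J$ equals $(1,W)$, and all other entries are independent fair bits.

Let $U$ be the uniform law on matrices, and let $\gamma_j=\mathbb E_U[\gamma\mid\text{row }j]-U\gamma$. The $\gamma_j$ are orthogonal projections of $\gamma$, so $\sum_jU\gamma_j^2\le1$. The row $(1,W)$ has density at most $2$ with respect to a uniform row. Hence $\Lambda\le2\delta^2/k$. Since $n\le10kb$,

$$nc_\alpha\Lambda\le\frac{2560\,c_\alpha}{\beta\tau^2}\le1280\pi\Big(\frac{\beta+1}{\beta+\sqrt\beta}\Big)^2\le1280\pi.$$

**Testing one entry:** To test a matrix entry, ask $b$ new users for a randomized response to the indicator that their datum is non-null and this entry is $1$. Each response has mean $1/(\beta+1)+\delta\tau r\le2/\beta$, where $r\in\{0,\frac12,1\}$ is the mean of the entry.

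Answer "yes" if the average response exceeds the value corresponding to $r=3/4$. By Chebyshev's inequality, this decides whether $r=1$ with error at most

$$\frac{2/\beta}{b(\delta\tau/4)^2}=\frac14.$$

**The mechanism:** Starting at $j=1$, repeatedly test entry $(j,0)$. If $j<k$, move to row $j+1$ as soon as the "no" answers for row $j$ outnumber the "yes" answers. After $4k$ tests, let $\hat J$ be the current row. Then test its $k$ remaining entries once each, obtaining $\hat W$. This uses $5kb\le n$ users, each once.

Consider the search run without a time limit. By Wald's identity, a wrong row before $J$ is left after at most two tests in expectation. So row $J$ is reached within $4k$ tests with probability at least $1/2$. By gambler's ruin, it is then never left with probability at least $2/3$. Thus $\mathbb P(\hat J=J)\ge1/3$.

The search reads only column $0$, so $W$ is independent of $(J,\hat J)$. On $\{\hat J=J\}$, each bit of $\hat W$ is correct with probability at least $3/4$. By Fano's inequality, each such bit carries at least $1/8$ nats. The bits of $W$ are independent, so

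$$I(V;Z)\ge I(W;\hat W\mid J,\hat J)\ge k/24.\qquad∎$$

## D Proofs of the mean-estimation results

The functions $h$ and $\rho$ are nonincreasing, and $\sqrt s\,\rho(s)$ is nondecreasing. The map $s\mapsto s/\rho(s)$ is an increasing homeomorphism of $[0,\infty)$. Hence for $x\in\mathbb R^d$ and $R>0$ there are unique shares $s_k=s_k(x,R)\ge0$ with

$$x_k^2\,\rho(s_k)=R\,s_k. \tag{4}$$

For $x\ne0$, let $R(x)$ be the unique $R$ for which these shares sum to one, and let $R(0)=0$. We claim that

$$\Psi(x)\le R(x)\le2\sqrt2\,\Psi(x). \tag{5}$$

The first inequality follows by summing (4). For the second, let $s'$ be any allocation with $\sum_k s_k'\le1$. The indices with $s_k'\le2s_k$ carry at least half of the mass of $s$. For these indices, $\rho(s_k')\ge\rho(s_k)/\sqrt2$, which proves (5).

It therefore suffices to prove $\mathfrak M_n\asymp\sup_{x\in\mathcal X}R(x)$. We may assume $\mathcal X\neq\{0\}$.

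### D.1 Proof of Theorem 4: lower bound

Fix a nonzero $x\in\mathcal X$, and let $s_k$ be its shares for $R=R(x)$.

**Choosing blocks:** Take the $\lceil d/2\rceil$ indices with the largest shares, discard those with share zero, and call the resulting set $\mathcal K$. Then $\sum_{k\in\mathcal K}s_k\ge1/2$. The integers $d_k=\lceil ds_k/2\rceil$ satisfy $\sum_{k\in\mathcal K}d_k<d+\frac12$. So we may assign to the $k\in\mathcal K$ disjoint blocks of $d_k$ coordinates.

Let $m_k$ be the least integer $m\in[1,d_k]$ with

$$m^2\log(2\lfloor d_k/m\rfloor)\ge48Ns_k,$$

and put $\delta_k=1$. If there is no such integer, put $m_k=d_k$ and $\delta_k^2=d_k^2\log2/(48Ns_k)<1$. Let $b_k=\lfloor d_k/m_k\rfloor$. In all cases $\delta_k=1$ or $b_k=1$, and

$$\frac{m_k^2\log(2b_k)}{\delta_k^2}\ge48Ns_k,\qquad\frac{\delta_k^2}{m_k}\gtrsim\rho(s_k). \tag{6}$$

The first inequality holds by construction. For the second there are three cases.

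- If no integer qualifies, then $\delta_k^2/m_k\gtrsim d/N$.
- If $m=1$ qualifies, then $\delta_k^2/m_k=1$.
- Otherwise $m'=m_k-1\ge m_k/2$ fails the condition. This gives $m'\lesssim\sqrt{Ns_k}$, and so $d_k/m'\gtrsim\sqrt{s_kd^2/N}$. As also $d_k/m'\ge1$, we get $\log(2\lfloor d_k/m'\rfloor)\gtrsim L(s_k)$. Using the failed condition again gives $m_k^2\lesssim Ns_k/L(s_k)$, that is, $1/m_k\gtrsim h(s_k)$.

**Constructing the family:** Inside block $k$, choose $m_k$ disjoint cells of $b_k$ coordinates. For each cell $l$, let $V_{kl}$ be uniform on its $2b_k$ signed basis vectors, independently over $k$ and $l$.

Let $U_k$ be uniform on all $2m_kb_k$ signed basis vectors of these cells. Let $U_k^v$ be uniform on $v_{k1},\dots,v_{km_k}$. Under $P_v$, draw independently

$$\xi_k\sim p_k:=\Big(1-\frac{\delta_k}2\Big)U_k+\frac{\delta_k}2U_k^v,\qquad\text{and set}\quad X=\sum_{k\in\mathcal K}|x_k|\,\xi_k.$$

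On cell $(k,l)$, the mean of $X$ is $|x_k|\delta_kv_{kl}/(2m_k)$.

The vector $X$ need not lie in $\mathcal X$. However, a user can place the omitted entries of $x$ in the zero positions of $X$, with independent random signs. The result lies in $\mathcal X$ and has the same mean. Precomposing a mechanism with this step only averages the factors $q_i$, so it preserves Definition 1. It thus suffices to bound the risk for the family $\{P_v\}$.

**Bounding the information:** Fix $v$ and $\gamma$, and put $\gamma_k(\xi)=\mathbb E_v[\gamma(X)\mid\xi_k=\xi]-P_v\gamma$. By independence, $\sum_kp_k\gamma_k^2\le1$. Replacing $v_{kl}$ by $y$ changes $P_v\gamma$ by

$$\frac{\delta_k}{2m_k}\big(\gamma_k(y)-\gamma_k(v_{kl})\big).$$

Square this, average over $y$, and sum over $l$. The result is at most

$$\frac{\delta_k^2}{2m_k}(U_k+U_k^v)\gamma_k^2\le\frac{3\delta_k^2}{m_k}\,p_k\gamma_k^2.$$

Here we used $U_k+U_k^v\le6p_k$. If $\delta_k=1$, the left side equals $2p_k$. If $b_k=1$, then $U_k^v\le2U_k$ and $U_k\le2p_k$.

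Apply Theorem 5(a) with weights $m_k/\delta_k^2$. Since $c_\alpha\le\frac34\alpha^2$ for $\alpha\le1$,

$$\sum_k\frac{m_k}{\delta_k^2}\sum_lI(V_{kl};Z)\le\frac32nc_\alpha\le2N.$$

Define

$$\iota_k=\frac{\sum_lI(V_{kl};Z)}{m_k\log(2b_k)}.$$

By (6), $\sum_ks_k\iota_k\le1/24$. So the indices $k\in\mathcal K$ with $\iota_k<1/6$ have total share at least $1/4$.

**Applying testing inequalities:** Given an estimator, decode each $V_{kl}$ by taking the nearest possible mean on its cell. An error on that cell costs squared loss at least $x_k^2\delta_k^2/(8m_k^2)$.

Let $\pi_k$ be the average probability of correct decoding in block $k$, and let $q=2b_k$. Data processing and convexity give

$$\iota_k\log q\ge D\big({\rm Ber}(\pi_k)\,\|\,{\rm Ber}(1/q)\big).$$

If $\pi_k\ge3/4$, the right side is at least $\frac16\log q$. Indeed, it exceeds $0.13$ when $q=2$, and it is at least $\frac34\log q-\log2$ when $q\ge4$.

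Hence every block with $\iota_k<1/6$ has $\pi_k<3/4$. By (6) and (4), its expected loss is at least

$$\frac{x_k^2\delta_k^2}{32m_k}\gtrsim x_k^2\rho(s_k)=R(x)s_k.$$

Summing over these blocks gives $\mathfrak M_n\gtrsim R(x)$. ∎

### D.2 Proof of Theorem 4: upper bound

Let $R=\sup_{x\in\mathcal X}R(x)$. A user holding $x$ computes the shares $s_k=s_k(x,R)$, which sum to at most one.

**Splitting into levels:** Put $L_j=L(2^{-j})$, $a_j^2=R/h(2^{-j})$ and $a_*^2=R/\rho_0$. Assign coordinate $k$ to level $*$ if $\rho(s_k)=\rho_0$. Otherwise $\rho(s_k)=h(s_k)$, and we assign it to the level $j\ge0$ with $2^{-j-1}<s_k\le2^{-j}$. Only the finitely many $j$ with $h(2^{-j})<\rho_0$ can occur.

Let $x^{(j)}$ keep the coordinates of $x$ at level $j$ and set the others to zero. By (4), a coordinate at level $j$ satisfies $x_k^2\le s_ka_j^2$, including when $j=*$. So the concatenated vector

$$y(x)=\big(x^{(*)}/a_*,\ x^{(0)}/a_0,\ x^{(1)}/a_1,\dots\big)$$

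has Euclidean norm at most one.

At a level $j\ge0$ we also have $|x_k|\le a_j2^{(j+1)/2}s_k$. Thus $\theta^{(j)}=\mathbb EX^{(j)}$ satisfies

$$\|\theta^{(j)}\|_1\le a_j2^{(j+1)/2}W_j,\qquad\sum_jW_j\le1, \tag{7}$$

where $W_j$ is the expected total share at level $j$.

**The mechanism:** The user draws a standard Gaussian vector $G$ and a sign $S$ with

$$\mathbb E[S\mid G,x]=\tau\|y(x)\|_2\operatorname{sign}\langle G,y(x)\rangle,$$

and releases $(G,S)$. Each sign has probability in $[1/(\beta+1),\beta/(\beta+1)]$, so this is $\alpha$-private.

The vector $\sqrt{\pi/2}\,\tau^{-1}SG$ is unbiased for $y(x)$. Its coordinates are sub-Gaussian at scale $O(1/\alpha)$, because their absolute values are those of Gaussians. Averaging over users gives observations $\theta^{(j)}+a_j\zeta^{(j)}$ with

$$\mathbb P(|\zeta_k^{(j)}|>t)\le2e^{-c_0Nt^2} \tag{8}$$

for a universal $c_0>0$.

**The estimator:** At level $*$, use the observation if $d\le N$, and use zero otherwise. Since $\|\theta^{(*)}\|_2\le a_*$, the squared error is $O(a_*^2\rho_0)=O(R)$.

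At level $j\ge0$, soft-threshold each coordinate at

$$\lambda_j=Aa_j\sqrt{L_j/N},\qquad A=\sqrt{2/c_0}.$$

The final estimate is the sum of the estimates at all levels.

If the noise is at most $\lambda$ in magnitude, the soft-thresholded value lies between $0$ and the true value, and within $2\lambda$ of the latter. Thresholding is also $1$-Lipschitz. So the error at level $j$ and coordinate $k$ is at most $B_{jk}+E_{jk}$, where

$$B_{jk}=\min\{|\theta_k^{(j)}|,2\lambda_j\},\qquad E_{jk}=\big(a_j|\zeta_k^{(j)}|-\lambda_j\big)_+.$$

**The bias:** The definitions give

$$a_j2^{j/2}\lambda_j=AR,\qquad\lambda_j^2=A^2R\sqrt{2^{-j}L_j/N}.$$

Since $L_j$ decreases in $j$, the second identity implies $\sum_{l\ge j}\lambda_l\lesssim\lambda_j$. With (7),

$$\sum_k\Big(\sum_jB_{jk}\Big)^2\le4\sum_j\|\theta^{(j)}\|_1\sum_{l\ge j}\lambda_l\lesssim\sum_jW_j\,a_j2^{j/2}\lambda_j\lesssim R.$$

**The noise:** Put $r_j=2^{-j}d^2/N$. Then $e^{L_j}=e+r_j$ and $a_j^2d/N\le R\sqrt{r_j}$. Integrating (8) gives $\mathbb EE_{jk}^2\lesssim a_j^2N^{-1}e^{-2L_j}$. By Minkowski's inequality,

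$$\sum_k\mathbb E\Big(\sum_jE_{jk}\Big)^2\lesssim R\Big(\sum_j\frac{r_j^{1/4}}{e+r_j}\Big)^2\lesssim R.$$

The last sum is bounded by a universal constant because the $r_j$ form a geometric sequence with ratio $1/2$. Adding the three contributions gives $\mathfrak M_n\lesssim R$. ∎

### D.3 Proof of Corollary 1

Let $R_p=\max_{1/d\le s\le1}s^{2/p-1}\rho(s)$.

For the lower bound, fix $s\in[1/d,1]$ and let $k=\lceil1/s\rceil$. The vector with $k$ entries equal to $k^{-1/p}$, and the rest zero, has

$$R(x)=k^{1-2/p}\rho(1/k)\ge\tfrac12s^{2/p-1}\rho(s).$$

For the upper bound, let $\|x\|_p\le1$ and $\sigma_k=\max\{|x_k|^p,1/d\}$. The shares $\sigma_k/2$ sum to at most one, so

$$\Psi(x)\le\sqrt2\sum_k|x_k|^p\,\sigma_k^{2/p-1}\rho(\sigma_k)\le\sqrt2\,R_p.$$

With (5) and Theorem 4, this proves $\mathfrak M_n\asymp R_p$.

If $p\le4/3$, then $s^{2/p-1}\rho(s)=s^{2/p-3/2}\cdot\sqrt s\,\rho(s)$ is nondecreasing. Hence $R_p=\rho(1)$.

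If $p>4/3$, put $\epsilon=3/2-2/p>0$. In the three stated ranges of $d$, take respectively

$$s_*=1,\qquad s_*=N/d^2,\qquad s_*=\min\{1,\log(ed/N)/N\}.$$

In each case $s_*\in[1/d,1]$ and $h(s_*)\gtrsim\rho_0$, so $R_p\gtrsim s_*^{2/p-1}\rho_0$. Moreover, $h(s_*)\asymp\rho_0$ whenever $s_*<1$.

For $s\le s_*$, we have $s^{2/p-1}\rho(s)\le s_*^{2/p-1}\rho_0$. For $s>s_*$, the bound $L(s)\le L(s_*)(1+\log(s/s_*))$ gives

$$s^{2/p-1}h(s)=s^{-\epsilon}\sqrt{L(s)/N}\le C_p\,s_*^{2/p-1}h(s_*).$$

So $R_p$ equals $s_*^{2/p-1}\rho_0$ up to constants depending on $p$, which is the stated formula. ∎
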